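# THE CORANK OF GAUSSIAN MAPS AND THE VARIETIES WITH A GIVEN CURVE SECTION

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Let $C\subset\mathbb P^r$ be a smooth irreducible complex curve of genus $g$, embedded by the complete linear series of a line bundle $L$ of degree $d$. Let $\gamma_{C,L}$ be the corank of the Gaussian map
$$\Phi_{\omega_C,L}:\mathrm{Ker}\{H^0(\omega_C)\otimes H^0(L)\to H^0(\omega_C\otimes L)\}\to H^0(\omega_C^2\otimes L),$$
which for $L=\omega_C$ is the Wahl map. Ciliberto, Lopez and Miranda ([CLM]) use this integer to decide whether the cone over $C$ is obstructed and, through Zak's theorem ([Z]), to classify varieties with curve section $C$. This raises two questions: what is $\gamma_{C,L}$ for a given pair $(C,L)$, and which varieties account for it? We study them for $g\ge38$, $C$ of gonality at least $5$, and $L=\omega_C$ or $d\ge 2g+3$.

Our main result, Theorem (4.4), says that *the whole cokernel comes from a single surface*. If $\gamma_{C,\omega_C}\ge2$, then $C$ lies on a smooth birationally ruled surface $T$ such that
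$$\gamma_{C,\omega_C}=h^0(T,-K_T).$$
The only exceptions are certain quadruple covers of elliptic curves, which have corank $2$. The bound $g\geq 38$ is sharp. If $d\ge2g+3$, $\gamma_{C,L}>0$, and $C$ is not a double or quadruple cover of an irrational curve, there is a similar formula. When $T$ is rational it reads
$$\gamma_{C,L}=h^0(C,N_{C/T}\otimes L^{-1}).$$
The theorem also classifies the varieties with curve section $C$, in every dimension and with arbitrary singularities. Apart from cones, they are explicit scrolls over $T$, one for each subspace of the space of sections on the right hand side.

In section 5 we deduce that, in our range, the Wahl map has corank at most $g-11$, and we find the curves attaining this bound. We also show that the corank is at most $1$ for *every* curve of maximal gonality, in particular for every Brill–Noether general curve, of genus $g\ge38$ (compare the questions raised in [CDS]).

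The inequality $\gamma_{C,\omega_C}\ge h^0(-K_T)$, for curves on regular surfaces, was proposed by Wahl ([W1]). Equality has been checked for particular families, such as plane curves ([W1]), curves on Hirzebruch surfaces ([DM], [GC]) and general Du Val curves of odd genus ([AB]). For other line bundles there are results for large degree or small Clifford index ([BEL], [KL], [CD]). In these computations the surface is given in advance, whereas here it is produced from the corank.

In section 2 we show that every element of the dual of the cokernel comes from an extension of $C$. For $L=\omega_C$ this is due to Wahl, Arbarello–Bruno–Sernesi and Ciliberto–Dedieu–Sernesi ([W2], [ABS], [CDS]; see also [ABL]), and some nonspecial cases are in [CD]. In section 3 we attach extensions to a surface through $C$, by a classical construction (see [Ep] and Dedieu's appendix to [Lo]). In section 4 we show that all these extensions have the same minimal model, by joining any two of them in a threefold. Our use of Mori theory there follows Campana–Flenner and Mella ([CF], [M]); Gorenstein Fano threefolds with a curve of irrational singularities were studied by Ishii ([I]). The idea of applying Prokhorov's degree bound to extensions of canonical curves is taken from [CDS].

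## 2. GLOBAL SECTIONS OF THE NORMAL BUNDLE AND EXTENSIONS

Throughout the article $g\ge11$, $C$ has gonality at least $5$, and either $L=\omega_C$ or $d\ge2g+3$. In particular $\mathrm{Cliff}(C)\ge3$. We write $\gamma=\gamma_{C,L}$ and $N=N_{C/\mathbb P^r}$, and we recall three facts.

(2.1) $C$ is projectively normal, its ideal is generated by quadrics, and their relations are generated by linear ones ([G], [S], [V]).

(2.2) $\Phi_{M,M'}$ is surjective if $\deg M,\deg M'\ge2g+2$ and $\deg M+\deg M'\ge6g+3$. Since $\mathrm{Cliff}(C)\geq 3$, so is $\Phi_{\omega_C,M}$ if $\deg M\ge4g-4$ ([BEL]).

(2.3) $h^0(N(-1))=r+1+\gamma$ and $H^0(N(-2))=0$, by [CLM, (2.13), (2.14)] and (2.2).

Let $\mathbb E$ be the quotient of $H^0(N(-1))$ by the span $\mathbb C^{r+1}$ of the fields $\partial/\partial x_j$. It has dimension $\gamma$. Let $I_2$ be the space of quadrics containing $C$, and let $\mathcal Q$ be the kernel of the surjection $I_2\otimes\mathcal O_C\to N^*(2)$. The fibre of $\mathcal Q$ at $p$ consists of the quadrics singular at $p$.

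**Lemma (2.4).** *If $d\ge2g+3$, then $I_2^*\to H^0(\mathcal Q^*)$ is surjective and $H^0(\mathcal Q^*(-1))=0$.*

*Proof.* By duality we must show that $H^1(\mathcal Q\otimes M)\to I_2\otimes H^1(M)$ is injective for $M=\omega_C$ and for $M=\omega_C\otimes L$.

For a very ample $A$, let $A^{[2]}$ be the bundle on $C\times C$ with fibres $H^0(A|_{x+y})$, and let $\mathcal K_A$ be the kernel of the surjection $H^0(A)\otimes\mathcal O\to A^{[2]}$. The restriction $R_A$ of $\mathcal K_A$ to the diagonal $\Delta$ has fibres $H^0(A(-2x))$. We first prove
$$H^1(\mathcal K_M\otimes(L\boxtimes L)(-\Delta))=0,\tag{2.5}$$
by projecting from general points as in [La].

If $A$ and $A(-p)$ are very ample, the snake lemma gives
$$0\to\mathcal K_{A(-p)}\to\mathcal K_A\to\mathcal O(-p)\boxtimes\mathcal O(-p)\to0 .$$
Since $L(-p)$ is nonspecial and normally generated, $H^1((L(-p)\boxtimes L(-p))(-\Delta))=0$. So in (2.5) we may subtract general points from $M$, as long as it stays very ample. We claim that we can reach a bundle $A$ with $h^0(A)=4$ and $B=L\otimes A^{-1}$ nonspecial.

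If $M=\omega_C\otimes L$, we go down to degree $g+3$. Each intermediate bundle either has degree at least $2g+1$ or is general of degree at least $g+3$, so it is very ample. Moreover $B$ is general of degree at least $g$.

If $M=\omega_C$, we subtract $g-4$ points. Were very ampleness lost, the effective divisors of degree $g-2$ with $h^0\ge2$ would form a family of dimension at least $g-4$. By the theorems of Martens and Mumford ([ACGH, IV.5]), $C$ would then have gonality at most $4$. Also $\deg(\omega_C^2\otimes L^{-1})\le2g-7$ and $\mathrm{Cliff}(C)\ge3$ give $h^0(\omega_C^2\otimes L^{-1})\le g-4$. Hence $B$ is nonspecial, and the claim holds.

Now $\mathcal K_A$ has rank two and determinant $(A^{-1}\boxtimes A^{-1})(\Delta)$. Dualizing its defining sequence we get
$$0\to (A^{[2]})^*\otimes(B\boxtimes B)\to H^0(A)^*\otimes(B\boxtimes B)\to\mathcal K_A\otimes(L\boxtimes L)(-\Delta)\to0 .$$
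The middle term has no $H^1$. The left term is filtered by $(B\otimes A^{-1})\boxtimes B$ and $(B\boxtimes(B\otimes A^{-1}))(\Delta)$, which have no $H^2$ because $H^1(B)=0$. This proves (2.5).

The multiplication map and the Gaussian map of the pair $(M,L^2)$ are surjective, by [G, (4.e.1)] and (2.2). Hence $H^1(R_M\otimes L^2)=0$, and (2.5) gives $H^1(\mathcal K_M\otimes (L\boxtimes L))=0$.

Let $\mathcal E$ be the kernel of $H^0(L)\otimes\mathcal O_C\to L$. We compute the cohomology of $(L\boxtimes L\boxtimes M)(-\Delta_{13}-\Delta_{23})$ on $C^3$ in two ways. On the third factor its only direct image is $\mathcal E\otimes\mathcal E\otimes M$. On the first two factors its direct images are $\mathcal K_M\otimes(L\boxtimes L)$ and $H^1(M)\otimes(L\boxtimes L)$. Therefore
$$H^1(\mathcal E\otimes\mathcal E\otimes M)\to H^0(L)\otimes H^0(L)\otimes H^1(M)$$
is injective. By (2.5), restriction to $\Delta_{12}$ is a surjection
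$$H^0(\mathcal E\otimes\mathcal E\otimes M)\to H^0(R_M\otimes L^2)=H^0(R_{L^2}\otimes M).$$
Finally $0\to\mathcal Q\to S^2\mathcal E\to R_{L^2}\to0$ is exact, since every $L(-p)$ is normally generated. So $H^1(\mathcal Q\otimes M)$ injects into $H^1(S^2\mathcal E\otimes M)$, and then into $S^2H^0(L)\otimes H^1(M)$. This map factors through $I_2\otimes H^1(M)$. ∎

An *extension* of $C$ is a nondegenerate variety $X\subset\mathbb P^{r+m}$ of dimension $m+1$ whose scheme-theoretic intersection with $\mathbb P^r=\{t_1=\dots=t_m=0\}$ is $C$. It is projectively Cohen–Macaulay, because $C$ is. It is smooth along $C$, hence in codimension one, so it is normal. Its first order neighbourhood along $C$ is given by a linear map $\tau:\mathbb C^m\to H^0(N(-1))$.

**Proposition (2.6).** *Every linear map $\tau:\mathbb C^m\to H^0(N(-1))$ comes from exactly one extension. This extension is a cone if and only if the induced map $\mathbb C^m\to\mathbb E$ is not injective.*

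*Proof.* Let the column $f$ be a basis of $I_2$, and let the rows of $\rho$ be a basis of its linear relations. An extension is defined by quadrics $f+f_1+f_2$, with $f_i$ of degree $i$ in $t$, to which the relations lift. This means that, for a matrix $\rho_1$ linear in $t$,
$$\rho f_1+\rho_1f=0,\qquad\rho f_2+\rho_1f_1=0,\qquad\rho_1f_2=0.$$
Conversely, any solution defines a Cohen–Macaulay scheme smooth along $C$, hence an extension.

To give $\tau$ is to give $f_1$ satisfying the first equation, and this determines $\rho_1$. As $H^0(N(-2))=0$, the matrix $\rho$ is injective on constant columns. So $f_2(t)$, if it exists, is unique, depends only on $\tau(t)$, and is quadratic in $t$. The substitutions $x\mapsto x+\sum t_iv_i$ change $\tau$ by an arbitrary map to $\mathbb C^{r+1}$, and a vertex cannot lie on $C$. This gives the assertion on cones.

It remains to prove existence. If $L=\omega_C$ and $\gamma>0$, then [CDS, Theorem 2.1] provides an extension of dimension $\gamma+1$ which is not a cone. Its map $\mathbb C^\gamma\to\mathbb E$ is bijective, and every $\tau$ is obtained from it by linear substitutions.

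If $d\ge2g+3$, we may assume $m=1$, by the above. On $C$ the image of $\rho$ is $\mathcal Q^*$. Embedded deformations of $C$ are locally unobstructed, so the coefficient of $t^2$ in $\rho_1f_1$ lies locally in this image. It is thus a section of $\mathcal Q^*$, and Lemma (2.4) provides $f_2$. For the same reason the coefficient of $t^3$ in $\rho_1f_2$ is a section of $\mathcal Q^*(-1)$, so it vanishes. ∎

Thus, up to projectivities fixing $\mathbb P^r$ pointwise, the extensions that are not cones correspond to the subspaces of $\mathbb E$. We write $S_e$ for the surface attached to $0\ne e\in\mathbb E$, and $V_W$ for the threefold attached to a plane $W\subset\mathbb E$. The $S_e$ with $e\in W$ form the pencil of hyperplane sections of $V_W$ through $C$. A theorem of C. Segre ([CD, Theorem 2.3]) says that a scroll with a linearly normal hyperplane section of positive genus is a cone. Hence

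(2.7) no surface $S_e$ is covered by lines.

## 3. EXTENSIONS ARISING FROM A RULED SURFACE

A *host* of $C$ is a smooth projective birationally ruled surface $T\supset C$ with irregularity $q(T)<g$. If $d\ge2g+3$ we set
$$U_T=\{s\in H^0(N_{C/T}\otimes L^{-1}):\ s\cdot H^0(L)\subset\mathrm{Im}\,[H^0(\mathcal O_T(C))\to H^0(N_{C/T})]\}.$$
For $T$ rational this is all of $H^0(N_{C/T}\otimes L^{-1})$. If $L=\omega_C$ we set $U_T=H^0(T,-K_T)$.

Two surfaces containing $C$ are *equivalent* if there is a birational map between them which is an isomorphism at the generic point of $C$ and induces the identity on $C$.

**Proposition (3.1).** *For every host $T$ there is a linear injection $\epsilon_T:U_T\to\mathbb E$, whose image we denote by $\mathbb E_T$, with the following properties.*

*(a) If $0\ne e\in\mathbb E_T$, then $S_e$ is equivalent to $T$.*

*(b) The extension attached to an $m$-dimensional subspace of $\mathbb E_T$ is birational to $T\times\mathbb P^{m-1}$, the general $\{p\}\times\mathbb P^{m-1}$ being embedded as a linear space.*

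*(c) If $T'\to T$ is a birational morphism of hosts inducing the identity on $C$, there is an inclusion $U_{T'}\subset U_T$ compatible with $\epsilon_{T'}$ and $\epsilon_T$.*

*(d) For $0\ne e\in\mathbb E$, either the minimal resolution $T$ of $S_e$ is a host and $e\in\mathbb E_T$, or $L=\omega_C$ and $S_e$ is a K3 surface with Du Val singularities.*

*Proof.* Let $s$ be a nonzero section of $N_{C/T}\otimes L^{-1}$. Blow up the points of its divisor one after the other, always on the strict transform of $C$. This gives a surface $T_s$ with $N_{C/T_s}\cong L$.

We first check that, for $L=\omega_C$, restriction to $C$ embeds $H^0(-K_T)$ in the space displayed above. Since $h^0(K_T+C)\ge g-q(T)>0$ and $K_T+C\not\sim0$, we have $H^0(-K_T-C)=0$. So restriction is injective. A nonzero anticanonical section with restriction $s$ lifts to $T_s$, where its divisor $D$ is disjoint from $C$. The map $H^1(\mathcal O_{T_s})\to H^1(\mathcal O_D)$ is injective: either $q(T)=0$, or a component of $D$ dominates the base of the ruling. As $D\cap C=\emptyset$, this map factors through $H^1(\mathcal O_{T_s}(C))$. Hence $H^0(\mathcal O_{T_s}(C))\to H^0(\omega_C)$ is onto, as required.

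In both cases, let $u\in H^0(\mathcal O_T(C))$ be an equation of $C$. Choose $y_j(s)\in H^0(\mathcal O_T(C))$, linear in $s\in U_T$, restricting to $sx_j$. For $s\ne0$ these induce sections of $\mathcal O_{T_s}(C)$ restricting to the $x_j$. By projective normality, the section ring of $\mathcal O_{T_s}(C)$ modulo $u$ is the coordinate ring of $C$. So $(y_0(s):\dots:y_r(s):u)$ maps $T$ birationally onto an extension, which is equivalent to $T$.

Let $f+tf'+t^2f''$ be its equations. Differentiating them along a local vector field $v$ with $v(u)=1$, and cancelling $s$, we find on $C$
$$f'(x)=-\sum_j \frac{\partial f}{\partial x_j}(x)\,v(y_j(s)).$$
Thus $f'$ is linear in $s$, and we let $\epsilon_T(s)$ be its class in $\mathbb E$. The extension is not a cone, because $q(T)<g$. So $\epsilon_T$ is injective and (a) holds.

By the uniqueness in Proposition (2.6), the extension attached to a subspace $U\subset U_T$ is the closure of the image of
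$$(T-C)\times\mathbb P(U)\to\mathbb P(\mathbb C^{r+1}\oplus U),\qquad(p,s)\mapsto\big(y_0(s)(p):\dots:y_r(s)(p):u(p)\,s\big).\tag{3.2}$$
This proves (b). For (c), sections of $\mathcal O_{T'}(C)$ and of $-K_{T'}$ push forward to $T$, and the rational functions $y_j/u$ are unchanged.

For (d), if $d>2g-2$ then $K_T\cdot C<0$ with $C$ nef, so $T$ is birationally ruled. If $L=\omega_C$, then $\omega_{S_e}$ is trivial and $H^1(\mathcal O_{S_e})=0$. Hence $-K_T$ is effective and exceptional, and $T$ is birationally ruled unless $S_e$ is a K3 surface with Du Val singularities. In the ruled case $C$ is not in a fibre, as $C^2>0$. If $q(T)\geq g$, it would be a section of the ruling, against (2.7). So $T$ is a host, and the construction above returns $S_e$. ∎

We call a host $T$ *minimal* if $C^2>0$ and one of the following holds:

(i) $4K_T+3C$ is nef;

(ii) $T$ is a $\mathbb P^1$-bundle over a curve, and $C$ is a bisection disjoint from some section.

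**Lemma (3.3).** *Equivalent minimal hosts are isomorphic, by a map inducing the identity on $C$.*

*Let $T$ be a host and $0\neq e\in\mathbb E_T$. Assume that $L=\omega_C$, or that $T$ is rational, or that $C$ is not a double cover of a curve. Then there is a unique minimal host $T_e$ with $e\in\mathbb E_{T_e}$.*

*Proof.* Let $T,T'$ be equivalent minimal hosts, and let $p:Y\to T$, $p':Y\to T'$ be a common resolution. Since $C$ is smooth,
$$4K_Y+3C=p^*(4K_T+3C)+E,$$
where $E$ is effective and its support is the whole exceptional locus of $p$.

Suppose $T$ is of type (i). Then this is a Zariski decomposition. The host $T'$ cannot be of type (ii), for then $4K_Y+3C$ would be negative on a general fibre. By uniqueness of the Zariski decomposition, $p$ and $p'$ contract the same curves, so $T\cong T'$.

Suppose both are of type (ii). The bases are irrational, so both rulings induce the same double cover $\varphi:C\to B$. If $B_0$ is the section disjoint from $C$, restriction identifies the direct image of $\mathcal O_T(B_0)$ with $\varphi_*\mathcal O_C$. Hence both surfaces are $\mathbb P(\varphi_*\mathcal O_C)$, with the tautological embedding of $C$.

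The uniqueness of $T_e$ now follows from (3.1)(a). For existence, note that $C^2\ge d$, so $C$ is nef. If $4K_T+3C$ is not nef, it is negative on a $K_T$-negative extremal ray. If this ray is spanned by a $(-1)$-curve $E$, then $C\cdot E\le1$. We contract $E$, keeping $C$ smooth, and apply (3.1)(c). We cannot end with a plane curve of degree at most $3$, or with a section of a ruling. So we end with a host of type (i), or with a $\mathbb P^1$-bundle over a curve $B$ of which $C$ is a bisection.

In the last case $g(B)\ge3$, by the assumption on the gonality, and therefore $L=\omega_C$. Let $D$ be the anticanonical divisor corresponding to $e$. A component $D_1$ of multiplicity one in $D$ satisfies
$$2p_a(D_1)-2=-D_1\cdot(D-D_1)\le0,\tag{3.4}$$
so it does not dominate $B$. Hence $D$ is twice a section $B_0$ plus fibres. If $B_0$ meets $C$, blow up a common point and contract the strict transform of its fibre. The anticanonical section lifts and descends, $C$ stays smooth, and $B_0\cdot C$ drops by one. Repeating this we reach a host of type (ii). ∎

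The proof shows that a rational host with $C^2>0$ is minimal exactly when it has no $(-1)$-curve $E$ with $C\cdot E\le1$.

## 4. CLASSIFICATION OF THE EXTENSIONS

From now on $g\ge38$, so that $d\ge74$. We use two theorems of Prokhorov. A Fano threefold with canonical Gorenstein singularities has $-K^3\le72$ ([P1]). A non-Gorenstein $\mathbb Q$-factorial terminal Fano threefold of Picard number one has $-K^3\le125/2$ ([P2]).

Note that an irrational pencil of surfaces of degree $\delta$ on $V_W$ defines a morphism on the smooth locus of $V_W$. Its restriction to $C$ has degree $\delta$.

**Proposition (4.1).** *Each threefold $V=V_W$ is of one of the following types.*

*(I) $V$ contains an irreducible two-dimensional family of lines, with exactly one member through a general point.*

*(II) $V$ has an irrational pencil of surfaces of degree $2$ or $4$. If $L=\omega_C$, this is an elliptic pencil of Veronese surfaces containing a fixed conic.*

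*Proof.* Let $\pi:Y\to V$ be a resolution and $H$ the pull-back of the hyperplane class. We claim that $K_Y+H$ is not pseudoeffective.

If $d>2g-2$, this follows from $(K_Y+H)\cdot H^2=2g-2-d$. If $L=\omega_C$, then $V$ is a Gorenstein Fano threefold of degree $d>72$, so its singularities are not canonical. Hence $K_Y+H\sim E^+-E^-$, where $E^\pm$ are effective, exceptional and without common components, and $E^-\ne0$. Were this class pseudoeffective, then for each rational $\eta>0$ there would be an effective $G\sim_{\mathbb Q}E^+-E^-+\eta H$. The effective divisor $\pi^*\pi_*G=G-E^++E^-$ would then contain $E^-$ and have class $\eta H$. This is impossible for small $\eta$, and the claim follows.

Choose a rational $\lambda>1$ such that $K_Y+\lambda H$ is not pseudoeffective. Let $\Theta$ be $\lambda/n$ times a general member of $|nH|$, with $n>\lambda$. The pair $(Y,\Theta)$ is terminal. Its minimal model program ([KM]) does not contract $\Theta$, which moves. It therefore ends with a Mori fibre space $Y'\to Z$, where $Y'$ is $\mathbb Q$-factorial and terminal. Let $H'$ be the transform of $H$. Both $H'$ and $-(K_{Y'}+\lambda H')$ are ample over $Z$, and a subsystem of $|H'|$ maps $Y'$ birationally to $V$.

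*Case 1: $\dim Z=0$.* Then $d\le H'^3<-K_{Y'}^3\le72$, a contradiction.

*Case 2: $\dim Z=2$.* A general fibre $\ell$ has $0<\lambda H'\cdot\ell<2$. So it maps to a line, and $V$ is of type (I).

*Case 3: $\dim Z=1$.* A general fibre $F$ is a smooth Del Pezzo surface with $-K_F\equiv\mu H'|_F$ for some $\mu>1$. It has no $(-1)$-curves, so $(F,H')$ is $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^2,\mathcal O(2))$ or $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$. The images $F_z\subset V$ of the fibres have degree $\delta\le4$.

By (2.7), $\delta\ne1$. If $\delta=3$, then $F_z$ is the image of $\mathbb P^2$ by conics through one point, and the lines through that point give type (I). Let $\delta=2$ or $4$. A general curve section of $V$ specializes to $C$, so it has gonality at least $5$. As it maps to $Z$ with degree $\delta$, the curve $Z$ is irrational. This concludes the proof if $d\ge2g+3$.

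Now let $L=\omega_C$. Let $S$ be a general hyperplane section of $V$, and $\tilde S$ its minimal resolution, with $K_{\tilde S}=-D$ and $D$ effective and exceptional. The rational curves $F_z\cap S$ give the fibres of a ruling $\tilde S\to Z$, on which $D$ has degree $2$. So they pass through singular points of $S$. Since $S$ is general, some irreducible curve $\Gamma\subset\mathrm{Sing}\,V$ lies on all the $F_z$.

Over each point of $\Gamma\cap S$ there is an exceptional curve dominating $Z$. Being irrational, it has positive degree against $K_{\tilde S}$, so it is contained in $D$. Hence $\deg\Gamma\le2$. If $\deg\Gamma=2$, then $D$ contains a section with multiplicity one, and $Z$ is elliptic by (3.4).

If $\delta=2$, then $\Gamma$ is a line, since $C$ is not bielliptic. The other lines of the quadrics $F_z$ that meet $\Gamma$ give type (I). If $\delta=4$, then $F_z$ spans a $\mathbb P^5$. Otherwise a general curve section would contain four coplanar points, hence a $g^1_4$. So $F_z$ is a Veronese surface. It contains no lines, so $\Gamma$ is a conic and $Z$ is elliptic. ∎

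The next lemma is the step that compares different extensions.

**Lemma (4.2).** *Let $V=V_W$ be of type (I). Assume that $L=\omega_C$, or that $V$ has no irrational pencil, or that $C$ is not a double cover. Then $W\subset\mathbb E_T$ for some minimal host $T$.*

*Proof.* Let $P\to\Sigma$ be the universal line over a smooth projective model of the family, and $\pi:P\to V$ the resulting birational morphism.

A general line of the family does not meet $C$. Otherwise it would lie in one of the $S_e$, $e\in W$, and the general $S_e$ would be covered by lines, against (2.7). As $C$ contains no line, it follows that $\pi^{-1}(C)$ has dimension one. By Zariski's main theorem, $\pi$ is an isomorphism over a general point $p\in C$.

The line of the family through $p$ is not contained in $\mathbb P^r$, so it is transversal to $S_e$ for general $e\in W$. Hence $S_e\dashrightarrow\Sigma$ is étale at $p$. It is birational, because a general line meets a hyperplane once. So it is an open immersion near $p$, and its restriction to $C$ does not depend on $e$. Therefore $S_e$ and $S_{e'}$ are equivalent for general $e,e'\in W$.

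These surfaces are not K3. Indeed, if $L=\omega_C$, then $K_P-\pi^*K_V$ has degree $-1$ on the lines. So some exceptional divisor of negative discrepancy meets all of them. Its image is a curve, since $V$ is not a cone, and this curve meets $S_e$. If $S_e$ had only Du Val singularities, then $V$ would have rational Gorenstein, hence canonical, singularities along $S_e$ ([El]), a contradiction.

By (3.1)(d), $\Sigma$ is birationally ruled, and it is rational if $V$ has no irrational pencil. So Lemma (3.3) applies and gives $T_e=T_{e'}$. For this host $T$, the space $\mathbb E_T$ contains $e$ and $e'$, hence $W$. ∎

**Lemma (4.3).** *If $L=\omega_C$ and some $V_{W_0}$ is of type (II), then $\gamma=2$.*

*Proof.* Suppose $\gamma\ge3$, and let $X$ be the fourfold attached to a three-dimensional space containing $W_0$. Fix a general $e\in W_0$ and set $S=S_e$. Let $Z$ be the base of the elliptic pencil on $V_{W_0}$. A general member of this pencil meets $C$ transversally in four points, and cuts $S$ in a rational normal quartic $R_z$, $z\in Z$. In particular $S$ is birationally ruled.

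The threefolds $V_W\subset X$ containing $S$ form a pencil of hyperplane sections. Those of type (I) have $W\subset\mathbb E_{T_e}$, by Lemmas (4.2) and (3.3). On the other hand $V_{W_0}$ is not covered by lines, since these would lie on its Veronese surfaces. So $W_0\not\subset\mathbb E_{T_e}$, by (3.1)(b). Hence all these $V_W$, except at most one, are of type (II).

Fix a countably infinite set $\mathcal W$ of such planes of type (II), with conics $\Gamma_W$, and let $z\in Z$ be very general. For $W\in\mathcal W$, the elliptic pencil of $V_W$ contracts $R_z$ and every Veronese surface containing it. So $R_z$ lies on exactly one Veronese surface $F_{W,z}\subset V_W$. This surface contains $\Gamma_W$ and meets $S$ in $R_z$.

Existence and uniqueness of $F_{W,z}$ are constructible conditions on $W$, so they hold for general $W$ in the pencil. These surfaces sweep out an irreducible threefold $F_z$. It does not contain $S$: the general $F_{W,z}$ meets $S$ only in $R_z$, and the finitely many remaining limits have degree $4<\deg S$. Thus the general $V_W$ cuts $F_z$ in $F_{W,z}$, with multiplicity one by Bertini's theorem. So $F_z$ has degree $4$ and spans a $\mathbb P^6$. By the classification of varieties of minimal degree ([EH]), it is a cone over a Veronese surface, with vertex a point $v_z$.

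The scheme $\Gamma_W\cap S$ has length two, lies on the smooth curve $R_z$, and is supported at the finitely many points common to all the $R_z$. Passing to an infinite subset of $\mathcal W$, we may assume that it does not depend on $W$. A length two subscheme of a Veronese surface lies on exactly one of its conics. Projecting from $v_z$, we see that all but finitely many $\Gamma_W$ lie on one two-dimensional quadric cone with vertex $v_z$.

The $\Gamma_W$ are distinct, so they determine this cone. Hence $v_z$ does not depend on $z$. As the $F_z$ are dense in $X$, the fourfold $X$ is a cone, contradicting Proposition (2.6). ∎

We can now prove the result announced in the introduction.

**Theorem (4.4).** *Let $C$ be a smooth irreducible curve of genus $g\ge38$ and gonality at least $5$. Let $L=\omega_C$ or $\deg L\ge2g+3$, and assume $\gamma_{C,L}>0$. Exclude the following cases:*

*(a) $L=\omega_C$, $\gamma_{C,L}=1$, and $C$ is a hyperplane section of a K3 surface with Du Val singularities;*

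*(b) $L=\omega_C$, $\gamma_{C,L}=2$, and $V_{\mathbb E}$ has an elliptic pencil of Veronese surfaces, so that $C$ is a quadruple cover of an elliptic curve;*

*(c) $\deg L\ge2g+3$, and $C$ is a double or quadruple cover of an irrational curve.*

*Then $C$ has exactly one minimal host $T$ with $U_T\ne0$, and*
$$\gamma_{C,L}=\dim U_T .$$
*Up to projectivities fixing $\mathbb P^r$ pointwise, the extensions of $C$ that are not cones are exactly the varieties (3.2), one for each nonzero subspace $U\subset U_T$.*

*The same conclusions hold, with no case excluded, if $U_{T'}\ne0$ for some rational host $T'$.*

*Proof.* It suffices to find a minimal host $T$ with $\mathbb E_T=\mathbb E$. Uniqueness then follows from (3.1)(a) and Lemma (3.3), and the classification from Proposition (2.6) and (3.2).

Fix $0\ne e\in\mathbb E$. If $\gamma=1$, take $T=T_e$, which exists by (3.1)(d) and Lemma (3.3). Let $\gamma\ge2$. Since (b) and (c) are excluded, Proposition (4.1) and Lemma (4.3) show that every $V_W$ is of type (I). By Lemma (4.2), each plane $W$ containing $e$ lies in $\mathbb E_T$ for some minimal host $T$. By Lemma (3.3) this host is $T_e$, whatever $W$ is. Hence $\mathbb E=\mathbb E_{T_e}$.

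For the last assertion take $e\in\mathbb E_{T'}$. Then $S_e$ is rational and $T_e$ exists. No $V_W$ with $e\in W$ has an irrational pencil, because such a pencil is nonconstant on $C$, hence on $S_e$. So these threefolds are of type (I), Lemma (4.2) applies to them, and we conclude as before. ∎

**(4.5)** *Remarks.*

*(i)* Let $C$ and $L$ satisfy the numerical hypotheses of the theorem. Suppose $C$ lies on a smooth rational surface $T$ and meets every $(-1)$-curve at least twice. Then $\gamma_{C,\omega_C}=h^0(-K_T)$, and $\gamma_{C,L}=h^0(N_{C/T}\otimes L^{-1})$ for $d\ge2g+3$, whenever the right hand side is nonzero.

*(ii)* The theorem fails for $g=37$. The anticanonical model of $\mathbb P(1,1,1,3)$ contains no lines. So its curve sections have $\gamma\ge2$, and $\mathbb E\ne\mathbb E_T$ for every host, by (3.1)(b). A very general one is six times the generator on a K3 double plane of Picard number one. It has Clifford index $8$ by [GL], so it is not a quadruple cover of an elliptic curve.

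*(iii)* Case (b) occurs. Take the cone with vertex a line over an elliptic normal curve of degree $n\ge10$, and embed it by quadrics. This threefold contains no lines. Its general curve section is a canonical curve of genus $4n+1$, and is a quadruple cover of the elliptic curve with monodromy $S_4$. It has gonality at least $5$ by the Castelnuovo–Severi inequality.

## 5. BOUNDS FOR THE WAHL MAP AND SMOOTHINGS OF CONES

**Corollary (5.1).** *Let $C$ have genus $g\ge38$ and gonality at least $5$, and let $\gamma$ be the corank of its Wahl map.*

*(a) If $\gamma\ge10$, then either $C$ is a smooth plane curve and $\gamma=10$, or $C$ has a map of degree $k\ge2$ onto a curve, with $k(k-1)(\gamma-6)\le2(g+k-1)$.*

*(b) $\gamma\le g-11$, with equality if and only if $C$ is a double cover of a curve of genus $3$.*

*(c) If $C$ has maximal gonality $[(g+3)/2]$, in particular if it is Brill–Noether general, then $\gamma\le1$.*

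*Proof.* In case (b) of Theorem (4.4) we have $\gamma=2$ and gonality at most $8$. So, to prove the bounds, we may assume that $\gamma=h^0(-K_T)\ge2$ for a host $T$ on which $C$ is nef. Set $\delta=-K_T\cdot C$.

If $T=\mathbb P^2$, then $\gamma=10$. Otherwise $T$ dominates a $\mathbb P^1$-bundle $T_0$ over a curve $B$ of genus $q$, and $C\to B$ has degree $k\ge2$. We have
$$(k-1)\delta\le2g-2-2k^2(q-1).\tag{5.2}$$
Indeed, for the image $C_0\subset T_0$ and its arithmetic genus equality holds, because $(2C_0+kK_{T_0})^2=0$. Blowing up a point of multiplicity $\mu\le k$ lowers the left side by $(k-1)\mu$ and the right side by $\mu(\mu-1)$.

For (a), we claim that vanishing twice along a suitable section $B_0$ imposes at most three conditions on $H^0(-K_{T_0})$, and none if $q\ge2$.

If $q=0$, then $h^0(-K_{T_0})\ge10$ forces $T_0=\mathbb F_n$ with $n\ge4$. The negative section $B_0$ is fixed in $|-K_{T_0}|$, and $(-K_{T_0}-B_0)\cdot B_0=2$. If $q=1$, then $T_0=\mathbb P(\mathcal O\oplus M)$ with $\deg M>0$, and $H^0(-K_{T_0})=H^0(M)\oplus\mathbb C$. If $q\ge2$, every anticanonical divisor is twice a section plus fibres, by (3.4), and the section is fixed by Bertini's theorem. This proves the claim.

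Thus a subsystem of $|-K_T|$ has as moving part the pull-back of a series on $B$ of dimension at least $\gamma-4$. If $\nu$ is the degree of this series, then $k(\gamma-4)\le k\nu\le\delta$, and (5.2) gives (a).

For (b), suppose $\gamma\ge g-11$. If $k\ge3$, then (a) gives $\gamma\le6+(g+2)/3<g-11$. So $k=2$, and $q\ge3$ by the assumption on the gonality. The series on $B$ now has dimension $\gamma-1$, and $\nu\le g-4q+3$ by (5.2). By Clifford's theorem it is nonspecial. Hence $\gamma\le g-5q+4$, which forces $q=3$ and $\gamma=g-11$.

Conversely, a double cover of a curve $B$ of genus $3$ lies on $T=\mathbb P(\mathcal O_B\oplus M)$ with $\deg M=g-5$. By Proposition (3.1), $\gamma\ge h^0(-K_T)\ge h^0(M\otimes\omega_B^{-1})=g-11$.

For (c), the system $|-K_T|$ cuts on $C$ a series of degree $\delta$ and positive dimension. So $\delta\ge\mathrm{gon}(C)\ge(g+2)/2\ge20$.

If $T$ is irrational, (5.2) gives $k\le4$ and $k(q-1)/2\le(3g-6)/16$. Then
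$$\mathrm{gon}(C)\le k(q+3)/2\le(3g-6)/16+8<(g+2)/2,$$
a contradiction.

If $T$ is rational, then $(5K_T+C)\cdot C=2g-2-4\delta<0$, so $5K_T+C$ is not pseudoeffective. Contract extremal rays on which it is negative. We end with a plane model of $C$ of degree at most $14$, or with a rational ruling of degree at most $9$ on $C$. Both contradict $\mathrm{gon}(C)\ge20$. ∎

We finally return to the cones $X_{C,L}\subset\mathbb P^{r+1}$ of [CLM]. In genus $1$ and $2$ they can be obstructed without being smoothable. The following corollary, which uses only sections 2 and 3, shows that this does not happen for the curves below.

**Corollary (5.3).** *Let $C$ have genus $g\ge11$ and gonality at least $5$, and let $d\ge2g+3$. Assume that $C$ has no map of degree at least $2$ onto an irrational curve. The following are equivalent:*

*(a) $X_{C,L}$ is obstructed;*

*(b) $C$ lies on a smooth rational surface $T$ with $H^0(N_{C/T}\otimes L^{-1})\ne0$;*

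*(c) $X_{C,L}$ is a flat limit of smooth surfaces in $\mathbb P^{r+1}$.*

*Proof.* By [CLM, (2.8), (2.18)], (a) is equivalent to $\gamma>0$, and if $\gamma=0$ all small deformations of $X_{C,L}$ are cones. So (c) implies (a). Every host with $U_T\ne0$ is rational, by the assumption on $C$. So (a) and (b) are equivalent, by Proposition (3.1).

Assume (b). A nonzero section $s$ gives a rational surface $T_s$ and an extension $S$, as in the proof of Proposition (3.1). Being projectively Cohen–Macaulay, $S$ degenerates flatly to $X_{C,L}$.

Deform $T_s$ to a surface $T'$ which is $\mathbb P^1\times\mathbb P^1$ or a very general blow-up of $\mathbb P^2$. Since $\mathcal O_{T_s}$ and $\mathcal O_{T_s}(C)$ have no higher cohomology, the line bundle deforms with all its sections. So $S$ deforms to the normal image $S'$ of $T'$.

From $H^1(\mathcal O_{T'})=H^2(\mathcal O_{S'})=0$ we see that $S'$ has rational singularities. The contracted curves are therefore smooth rational curves of negative self-intersection. On $T'$ all such curves are $(-1)$-curves ([dF]), and they are disjoint because their intersection form is negative definite. Hence $S'$ is smooth. ∎
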